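\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\title{A SHORT PROOF OF KENMOTSU'S THEOREM\\
ON PARALLEL MEAN CURVATURE TORI\\
IN $\mathbb{C}P^{2}$ AND $\mathbb{C}H^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a computation at a maximum point of the conformal factor, we prove that a
torus with non-zero parallel mean curvature vector in a non-flat
two-dimensional complex space form is flat and totally real.
\end{abstract}

\section{Introduction}
In a real space form of dimension four, the theorems of Hoffman \cite{hoffman},
Chen \cite{chen} and Yau \cite{yau} reduce surfaces with non-zero parallel mean
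curvature vector to surfaces of constant mean curvature in umbilical
hypersurfaces. Thus $\mathbb{C}^{2}$ contains many such tori, those of Wente
\cite{wente} among them. Kenmotsu \cite[Theorems 4.4 and 4.5]{ken2} discovered
that in a non-flat complex space form of complex dimension two every such torus
is flat and totally real, and he deduced the classification in
$\mathbb{C}P^{2}$ and $\mathbb{C}H^{2}$. His proof rests on the local
classification results of Kenmotsu and Zhou \cite{kenzhou}, Kenmotsu
\cite{ken1} and Hirakawa \cite{hirakawa}. It then constructs special
coordinates and integrates a differential equation for the second fundamental
form. Theorems 4.1 and 4.3 below are Kenmotsu's two theorems, with proofs that
need none of these steps.

Kenmotsu \cite{ken3} later treated all complete surfaces, building on the same
local results and on the lemmas of \cite{ken2}. Spheres were treated by
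Hirakawa \cite{hirakawa} and Fetcu \cite{fetcu}, and complete surfaces of
non-negative curvature by Fetcu and Pinheiro \cite{fetpin}. For other ambient
spaces, see the survey of Manzano, Torralbo and Van der Veken \cite{mtv}.

Section 2 derives the structure equations of Ogata \cite{ogata} and the two
holomorphic differentials of Ogata \cite{ogata} and Fetcu \cite{fetcu}, in a
frame which remains smooth at complex points. As in \cite{ken2}, we use the
constancy of these differentials on a torus, and we differentiate the Ricci
equation. What is new is Lemma 3.2: the second differentiation need only be
made at a critical point of the conformal factor, and there it gives the sign
of the Gaussian curvature. The maximum principle then yields Theorem 4.1.

\section{Preliminaries}
Let $\overline{M}[4\rho]$ be a Kaehler surface of constant holomorphic
sectional curvature $4\rho$, with complex structure $J$ and Levi-Civita
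connection $\nabla$. Its curvature tensor is
$$
R(X,Y)Z=\rho\{\langle Y,Z\rangle X-\langle X,Z\rangle Y
+\langle JY,Z\rangle JX-\langle JX,Z\rangle JY-2\langle JX,Y\rangle JZ\}.
$$
All tensors, including the metric, are extended complex multilinearly. Let
$x:M\to\overline{M}[4\rho]$ be an isometric immersion of a connected oriented
surface, with second fundamental form $\sigma$, and suppose that
$H=\frac12\operatorname{trace}\sigma$ is non-zero and parallel in the normal
bundle. Since $|H|$ is constant, we may rescale the metrics so that $|H|=2$. We
then put $k=3\rho/8$.

Take a complex coordinate $z$ on $M$ and write $ds^{2}=e^{2u}|dz|^{2}$. The
Gaussian curvature is $K=-4e^{-2u}u_{z\bar z}$. Define an orthonormal tangent
frame $e_{1},e_{2}$ and a function $\omega$ by
$$
E=e^{-u}\frac{\partial}{\partial z}=\frac12(e_{1}-ie_{2}),\qquad \omega=E(u).
$$
Let $e_{3}=H/2$, and let $e_{4}$ complete $e_{1},e_{2},e_{3}$ to an orthonormal
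frame which is positive for the complex orientation. Then
$\nu=\frac12(e_{3}-ie_{4})$ is defined on all of $M$ and is parallel in the
normal bundle. The only non-zero products among $E,\bar E,\nu,\bar\nu$ are
$\langle E,\bar E\rangle=\langle\nu,\bar\nu\rangle=\frac12$.

Let $C=\langle Je_{1},e_{2}\rangle=-2i\langle JE,\bar E\rangle$ be the cosine
of the Kaehler angle, and put $p=2i\langle JE,\nu\rangle$. The immersion is
totally real if and only if $C\equiv0$. The Kaehler form is self-dual, that is,
$\langle Je_{3},e_{4}\rangle=C$ and $\langle JE,\bar\nu\rangle=0$. Hence
\begin{equation}\label{J}
JE=i(CE-p\bar\nu),\qquad J\nu=i(C\nu+p\bar E),\qquad C^{2}+|p|^{2}=1.
\end{equation}
Write $\sigma(E,E)=a\bar\nu+c\nu$. Since $\sigma(E,\bar E)=H/2=\nu+\bar\nu$,
the formulas of Gauss and Weingarten are
\begin{equation}\label{frame}
\begin{aligned}
\nabla_{E}E&=\omega E+a\bar\nu+c\nu,&\qquad \nabla_{E}\nu&=-E-a\bar E,\\
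\nabla_{\bar E}E&=-\bar\omega E+\nu+\bar\nu,&
\nabla_{\bar E}\nu&=-\bar cE-\bar E.
\end{aligned}
\end{equation}

\begin{lemma}[cf.\ \cite{ogata}]
The following equations hold:
\begin{align}
&E(C)=-(a\bar p+p),\quad E(p)=\omega p+2aC,\quad
 \bar E(p)=-\bar\omega p+2C,\label{dJ}\\
&\bar E(a)=-2\bar\omega a+4kCp,\quad \bar E(c)=-2\bar\omega c,\label{codazzi}\\
&|a|^{2}-|c|^{2}=4k\left(C^{2}-\tfrac13\right),\label{ricci}\\
&K=4(1-|a|^{2})+16kC^{2}=4+2\rho-4|c|^{2}.\label{gauss}
\end{align}
\end{lemma}

\begin{proof}
We obtain \eqref{dJ} by differentiating the definitions of $C$ and $p$, using
$\nabla J=0$, \eqref{J} and \eqref{frame}. Next, \eqref{J} and the formula for
$R$ give
$$
(R(\bar E,E)E)^{\perp}=\frac{3\rho}{2}Cp\,\bar\nu,\qquad
\langle R(\bar E,E)\nu,\bar\nu\rangle=\frac{\rho}{4}(1-3C^{2}).
$$
As $H$ is parallel, $(\nabla_{E}\sigma)(\bar E,E)=0$. By the Codazzi equation,
the first expression therefore equals
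$$
(\nabla_{\bar E}\sigma)(E,E)
=(\bar E(a)+2\bar\omega a)\bar\nu+(\bar E(c)+2\bar\omega c)\nu,
$$
which is \eqref{codazzi}. As $\nabla\nu$ is tangent to $M$, the second
expression equals
$$
\langle\nabla_{\bar E}\nu,\nabla_{E}\bar\nu\rangle
-\langle\nabla_{E}\nu,\nabla_{\bar E}\bar\nu\rangle
=\tfrac12(|c|^{2}-|a|^{2}),
$$
which is the Ricci equation \eqref{ricci}. Finally, the Gauss equation reads
$$
K=\rho(1+3C^{2})+|H|^{2}-4\langle\sigma(E,E),\sigma(\bar E,\bar E)\rangle
=\rho(1+3C^{2})+4-2|a|^{2}-2|c|^{2}.
$$
Eliminating either $|c|^{2}$ or $|a|^{2}$ by \eqref{ricci}, we get
\eqref{gauss}.
\end{proof}

The quadratic differentials
$$
\Phi_{1}=e^{2u}(a-kp^{2})\,dz^{2},\qquad \Phi_{2}=e^{2u}c\,dz^{2}
$$
do not depend on the choice of $z$, by the definitions of $a$, $c$ and $p$.

\begin{lemma}[\cite{ogata,fetcu}]
Both $\Phi_{1}$ and $\Phi_{2}$ are holomorphic.
\end{lemma}

\begin{proof}
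By \eqref{dJ} and \eqref{codazzi}, each of the functions $q=a-kp^{2}$ and $q=c$
satisfies $\bar E(q)=-2\bar\omega q$. This means that $\bar E(e^{2u}q)=0$.
\end{proof}

\section{The case with constant differentials}
Throughout this section we assume that $\rho\neq0$ and that, in the coordinate
$z$,
\begin{equation}\label{const}
\Phi_{1}=c_{1}\,dz^{2},\qquad \Phi_{2}=c_{2}\,dz^{2}
\end{equation}
for some complex constants $c_{1},c_{2}$, which may be zero. We abbreviate
$n=|a|^{2}$ and $s=|p|^{2}=1-C^{2}$, and put
$$
D=\bar ap^{2}+4s-\tfrac83,\qquad N=(n+2)p+3a\bar p.
$$

\begin{lemma}
We have $\omega D+CN=0$.
\end{lemma}

\begin{proof}
By \eqref{const}, $E(c)=-2\omega c$ and $E(a-kp^{2})=-2\omega(a-kp^{2})$. By
\eqref{dJ}, the latter equation is $E(a)=-2\omega a+4kp(\omega p+aC)$. Together
with \eqref{codazzi}, these give $E(|c|^{2})=-4\omega|c|^{2}$ and
\begin{equation}\label{dn}
E(n)=-4\omega n+4k\omega\bar ap^{2}+4kC(np+a\bar p).
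\end{equation}
Apply $E$ to \eqref{ricci}, use \eqref{ricci} again to replace $n-|c|^{2}$, and
divide by $4k\neq0$. The result is
$$
-4\omega\left(C^{2}-\tfrac13\right)+\omega\bar ap^{2}+C(np+a\bar p)
=-2C(a\bar p+p),
$$
which is the assertion.
\end{proof}

\begin{lemma}
At a critical point of $u$ we have $K\leq0$, and if $C\neq0$ at that point,
then $K<0$.
\end{lemma}

\begin{proof}
At such a point, $\omega=0$ and $\bar E(\omega)=e^{-2u}u_{z\bar z}=-K/4$. Hence
the identity of Lemma 3.1 and its derivative along $\bar E$ give
\begin{equation}\label{key}
CN=0,\qquad \frac K4\,D=N\,\bar E(C)+C\,\bar E(N).
\end{equation}
All the formulas below are evaluated at this point.

Suppose first that $C=0$. Then $s=1$, and $n-1=-K/4$ by \eqref{gauss}. By
\eqref{dJ} we can write
$$
D=\frac13-p\,\bar E(C),\qquad N=-\frac K4\,p-3E(C).
$$
So \eqref{key} reduces to $K=-36|E(C)|^{2}\leq0$.

Suppose next that $C\neq0$. Then $N=0$, and the equation $p\bar N=0$ reads
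\begin{equation}\label{N0}
\bar ap^{2}=-\tfrac13(n+2)s.
\end{equation}
Taking absolute values, we find $(|a|-1)(|a|-2)s=0$. In particular,
$$
(n-1)s\geq0.
$$
Since $\omega=0$, the equations \eqref{dJ}, \eqref{codazzi} and \eqref{dn} give
$$
\bar E(p)=2C,\quad \bar E(\bar p)=2\bar aC,\quad \bar E(a)=4kCp,\quad
\bar E(n)=4kC(n\bar p+\bar ap).
$$
We use these to compute $\bar E(N)$, and \eqref{key} becomes
$$
\frac K4\left(\bar ap^{2}+4s-\frac83\right)
=4kC^{2}\left(\bar ap^{2}+(n+3)s\right)+(8n+4)C^{2}.
$$
Substitute $4kC^{2}=K/4+n-1$ from \eqref{gauss}, collect the terms in $K$, and
use \eqref{N0}. We obtain
$$
-\frac K4\left(\frac83+(n-1)s\right)=\frac{2n+7}{3}\,(n-1)s+(8n+4)C^{2}.
$$
The bracket on the left and the whole right-hand side are positive. Therefore
$K<0$.
\end{proof}

\section{Parallel mean curvature tori}
Let $\mathbb{T}^{2}$ be a compact connected oriented surface of genus one with
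an arbitrary Riemannian metric.

\begin{theorem}[Kenmotsu \cite{ken2}]
If $\rho\neq0$ and the mean curvature vector of an isometric immersion
$x:\mathbb{T}^{2}\to\overline{M}[4\rho]$ is non-zero and parallel, then
$K\equiv0$ and $x$ is totally real.
\end{theorem}

\begin{proof}
By uniformization, $\mathbb{T}^{2}=\mathbb{C}/\Lambda$ as a Riemann surface,
for some lattice $\Lambda$. We use the coordinate $z$ of $\mathbb{C}$. All the
functions of Section 2 are then smooth and $\Lambda$-periodic, so \eqref{const}
holds by Lemma 2.2 and Liouville's theorem. By \eqref{gauss},
$$
K=4+2\rho-4|c_{2}|^{2}e^{-4u}.
$$
Thus $K$ attains its maximum at a maximum point of $u$, and Lemma 3.2 shows
that $K\leq0$ everywhere. The periodic function $u$ is therefore subharmonic,
hence constant, and $K\equiv0$. Now every point is a critical point of $u$ at
which $K=0$. Applying Lemma 3.2 once more, we conclude that $C\equiv0$.
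\end{proof}

\begin{remark}
Lemma 3.2 also recovers the result of \cite{hirakawa,fetcu} that there is no
such immersion of a sphere. There $\Phi_{1}=\Phi_{2}=0$, so $K$ is constant by
\eqref{gauss}. In a stereographic coordinate, $u$ tends to $-\infty$ at
infinity and so has a maximum point. Hence $K\leq0$, contrary to the
Gauss--Bonnet theorem.
\end{remark}

It remains to identify the tori. In \cite{ken2} this is done by quoting Ohnita
\cite{ohnita}, Urbano \cite{urbano}, Dajczer and Tojeiro \cite{dato} and
Hirakawa \cite{hirakawa2}. We include a direct argument, by the standard method
of horizontal lifts (see Reckziegel \cite{reck}).

We now normalize $\rho=\varepsilon=\pm1$ instead of $|H|$. Give
$\mathbb{C}^{3}$ the Hermitian form
$(Z,W)=\varepsilon Z_{0}\bar W_{0}+Z_{1}\bar W_{1}+Z_{2}\bar W_{2}$, and let
$G=U(3)$ or $U(1,2)$ be its group. The quotient of
$S=\{Z\mid(Z,Z)=\varepsilon\}$ by the unit scalars is $\mathbb{C}P^{2}$ for
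$\varepsilon=1$ and $\mathbb{C}H^{2}$ for $\varepsilon=-1$. For a point
$r=(r_{0},r_{1},r_{2})\in S$ with positive real entries, put
$$
T_{r}=\{[r_{0}:r_{1}e^{i\theta_{1}}:r_{2}e^{i\theta_{2}}]\mid
\theta_{1},\theta_{2}\in\mathbb{R}\}.
$$
This orbit of the diagonal subgroup of $G$ is a totally real flat torus. For
$\varepsilon=1$ and $r_{0}=r_{1}=r_{2}$, it is the Clifford torus.

\begin{theorem}[cf.\ {\cite[Theorem 4.5]{ken2}}]
The mean curvature vector of an isometric immersion $x$ of $\mathbb{T}^{2}$
into $\mathbb{C}P^{2}$ or $\mathbb{C}H^{2}$ is non-zero and parallel if and
only if, up to a holomorphic isometry of the ambient space, $x$ is a finite
covering of one of the totally real flat tori $T_{r}$ other than the Clifford
torus.
\end{theorem}

\begin{proof}
We first examine $T_{r}$. Complex conjugation is an isometry which preserves
$T_{r}$ and fixes $[r]$. It acts as $-1$ on the tangent plane at $[r]$ and as
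$+1$ on the normal plane. Hence $\nabla^{\perp}H=0$ at $[r]$, and so everywhere
by homogeneity. The metric of $T_{r}$ is
$$
r_{1}^{2}d\theta_{1}^{2}+r_{2}^{2}d\theta_{2}^{2}
-\varepsilon(r_{1}^{2}d\theta_{1}+r_{2}^{2}d\theta_{2})^{2},
$$
so its area is $4\pi^{2}r_{0}r_{1}r_{2}$. The field $H$ is invariant under the
diagonal group, and every invariant normal field arises from a variation of
$r$. By the first variation formula, $H=0$ if and only if $r$ is a critical
point of $r_{0}r_{1}r_{2}$ subject to $(r,r)=\varepsilon$. This condition is
$\varepsilon r_{0}^{2}=r_{1}^{2}=r_{2}^{2}$, which singles out the Clifford
torus.

It remains to show that any $x$ with non-zero parallel mean curvature vector
covers some $T_{r}$. In the proof of Theorem 4.1 we found $\omega=C=0$. Hence
$p$ is constant by \eqref{dJ}, and $a$ and $c$ are constant by \eqref{const}.
Thus $e_{j}=\partial/\partial t_{j}$ for Euclidean coordinates $t_{1},t_{2}$ on
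the universal cover $\mathbb{R}^{2}$, and the functions
$h_{jlm}=\langle\sigma(e_{j},e_{l}),Je_{m}\rangle$, $j,l,m\in\{1,2\}$, are
constant. These two facts are unaffected by rescaling.

The curvature of the circle bundle $S$ is a multiple of the Kaehler form, whose
pull-back by $x$ vanishes. So $x$ has a horizontal lift
$f:\mathbb{R}^{2}\to S$, unique up to a constant unit scalar. Put
$f_{j}=\partial f/\partial t_{j}$. The matrix $F$ with columns $f,f_{1},f_{2}$
belongs to $G$, and
$$
\frac{\partial f_{j}}{\partial t_{l}}
=-\varepsilon\delta_{jl}f+i\sum_{m}h_{jlm}f_{m}.
$$
Thus $\partial F/\partial t_{l}=FX_{l}$ with constant matrices $X_{1},X_{2}$,
which commute by the equality of mixed derivatives. After applying $F(0)^{-1}$,
we have $F(t)=\exp(t_{1}X_{1}+t_{2}X_{2})$ and $f(t)=F(t)f(0)$.

By the uniqueness of the lift, translation by a period of $\mathbb{T}^{2}$
multiplies $F$ by a unit scalar. Hence $F$ is bounded, and the closure of
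$F(\mathbb{R}^{2})$ is a compact abelian subgroup of $G$. Such a subgroup is
conjugate in $G$ to a group of diagonal matrices. (For $\varepsilon=-1$, it
fixes a point of $\mathbb{C}H^{2}$ by Cartan's fixed point theorem, so we may
first conjugate it into $U(1)\times U(2)$.) After a holomorphic isometry, the
components of $f$ therefore have constant absolute values $r_{0},r_{1},r_{2}$.
These are positive because $x$ is an immersion. So $x:\mathbb{T}^{2}\to T_{r}$
is a local isometry of compact connected surfaces, and hence a finite covering.
\end{proof}

\begin{remark}
In \cite[Theorem 4.5]{ken2} the image is described simply as a totally real
flat torus. Theorem 4.3 specifies which of these occur. This is needed for the
converse direction, since the Clifford torus is minimal.
\end{remark}

\end{document}
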